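# A Universal Efficiency Guarantee for Approval Rankings with Justified Representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ranking of candidates determines a committee of every size. We ask how much efficiency must be lost if all of these committees satisfy justified representation (JR). Loss is measured by the largest number of additional approved winners that a fractional committee of the same size can give to every voter at once. The best known guarantee depends on the profile and can approach one, and Becker and Frank (2026) ask whether a universal constant below one exists. We show that it does. Every approval profile has a ranking, computable in polynomial time, whose prefixes all satisfy JR and have loss at most 5/6. On balanced profiles the bound improves to $3-4\ln 2<0.228$. No universal constant below 1/6 is possible, even for a single committee size.

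## 1 Introduction

Many selection procedures rank candidates before the number of seats is known. The first $k$ candidates are then appointed, for whichever $k$ is eventually chosen. Requirements on the committee must therefore hold for every prefix of one ranking.

We study two such requirements. JR says that a group large enough to deserve a seat should not go entirely unrepresented if its members agree on a candidate. Efficiency says that no other use of the same seats should make everyone substantially better off. The two can conflict, because a candidate chosen to represent a neglected group may be of little value to everyone else and stays in all larger committees.

Becker and Frank (2026) construct a ranking whose prefixes satisfy JR and weak Pareto optimality. They also compare these prefixes with fractional committees. Their bound on the common gain is $b^*\max\{0,\lceil 1/b^*\rceil-2\}$, where $b^*$ is the largest probability of approval that a lottery over candidates can guarantee to all voters. This bound tends to one as $b^*\to0$. They ask whether some constant $\varepsilon<1$ works for all profiles.

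We answer this question affirmatively. Table 1 collects the results.

**Table 1: Efficiency loss of rankings that satisfy JR at every prefix**

| Setting | Loss | Source |
|---|---|---|
| All profiles, minimax weights | Below 1 | Becker and Frank (2026) |
| Some profiles, minimax weights | Arbitrarily close to 1 | Example 1 |
| All profiles, capped-bonus weights | At most $5/6$ | Theorem 1 |
| Balanced profiles, uniform weights | At most $3-4\ln2$ | Proposition 1 |
| Some profile, every ranking | At least $1/6$ | Theorem 2 |

Each seat is filled by one of two criteria: a candidate's weighted approval score, or the number of unrepresented voters who approve it. Only seats filled by the second criterion cause a loss, and the loss is largest when they serve voters of very small weight. We choose the weights so that such voters are reached unusually quickly by the first criterion. A potential function then turns this extra speed into a bound on the number of seats that the second criterion can take.

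## 2 Related Literature

Our paper belongs to the literature on proportional rankings, which begins with Skowron et al. (2017). JR is due to Aziz et al. (2017). Lackner and Skowron (2023) survey its stronger variants, proportional and extended justified representation (PJR and EJR).

A second line of work concerns efficiency. Becker et al. (2026) study fractional Pareto optimality and show that, taken alone, it is compatible with nested committees. Becker and Frank (2026) report an example of Jin et al. in which every JR committee of one size is strictly dominated by a fractional committee. Some loss is therefore unavoidable. Theorem 2 gives an explicit lower bound, using the correlation inequality of Harris (1960).

The closest work is Becker and Frank (2026). The two-criterion rule in Section 4.1 is their MINIMAX-COVERAGE rule with the weights left as a parameter. Lemma 1 follows their arguments, and the invariant in Step 1 of the proof of Lemma 3 modifies the one in their Lemma 3. The choice of weights, the potential in Step 2, and the lower bound are our additions.

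## 3 Model

There is a set $N$ of $n$ voters and a finite set $C$ of candidates. Voter $i$ approves a nonempty set $A_i\subseteq C$, and $N_c$ denotes the voters who approve $c$. A committee $W\subseteq C$ gives voter $i$ utility $u_i(W)=|A_i\cap W|$. It *covers* her if $u_i(W)>0$.

A committee of size $k$ satisfies *JR* if every candidate is approved by fewer than $n/k$ uncovered voters.

A *fractional committee* of size $k$ is a vector $x\in[0,1]^C$ with sum $k$. It gives utility $u_i(x)=\sum_{c\in A_i}x_c$. A committee $W$ is *$\varepsilon$-efficient* if every fractional committee $x$ of size $|W|$ satisfies
$$\min_{i\in N}\bigl(u_i(x)-u_i(W)\bigr)\le\varepsilon .$$
Becker and Frank call this $\varepsilon$-additive weak fractional Pareto optimality. For $\varepsilon<1$ it implies weak Pareto optimality.

For a ranking of $C$, let $W_k$ be its first $k$ candidates. Let $\varepsilon^*$ be the infimum of all $\varepsilon$ such that every profile has a ranking whose prefixes all satisfy JR and are $\varepsilon$-efficient.

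Given weights $w\in\mathbb R_+^N$, write $w(S)=\sum_{i\in S}w_i$. The *score* of $c$ is $w(N_c)$, and $c$ is *tight* if its score is one. The weights are *admissible* if all scores are at most one and every voter approves a tight candidate.

## 4 Ranking by Two Criteria

### 4.1 Score and Coverage

Fix admissible weights. After $j$ selections, let $s_j$ be the fraction of voters covered. Let $t_j$ be the largest fraction of all voters that one more candidate could newly cover, with $t_j=0$ if none remains. The next seat is filled as follows.

- **Coverage step.** If $jt_j>s_j$, select a candidate that newly covers the most voters.
- **Score step.** Otherwise, select a remaining candidate of highest score. Among these, select one that newly covers the most voters.

Let $K$ be the total number of coverage steps, and let $X$ be the set of voters first covered in a coverage step.

**Lemma 1.** *For any admissible weights, every prefix satisfies JR and is $\varepsilon$-efficient with*
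$$\varepsilon=\frac{K-w(X)}{w(N)}.$$

All proofs are in the Appendix.

Up to normalization, MINIMAX-COVERAGE uses weights that maximize the denominator $w(N)$. The next example shows that this choice alone cannot give a universal constant.

**Example 1.** Let $L\ge4$. There are $L$ special voters, and $2L(L-1)$ ordinary voters arranged on a line. The candidates are as follows.

- Candidate $a_j$, for $j\le L-1$, is approved by the $j$th consecutive block of $2L$ ordinary voters.
- Candidate $b_j$, for $j\le L$, is approved by special voter $j$ and the $j$th consecutive block of $2L-2$ ordinary voters. It has three copies.
- Candidate $d_j$, for $j\le L$, is approved only by special voter $j$.

Since $b_1,\dots,b_L$ cover everyone, $w(N)\le L$. Giving weight one to each special voter and zero to the others is therefore optimal. With suitable tie-breaking, the rule begins
$$b_1,\ a_2,\dots,a_{L-1},\ b_2,\ d_3,\dots,d_L .$$
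These $2L-2$ candidates give utility at most two to the supporters of $b_2$ and one to everyone else. Put $\gamma=1-3/L$. Assign total weight $2+\gamma$ to the copies of $b_2$, and $1+\gamma$ to the copies of each other $b_j$. This fractional committee has size $2L-2$ and gives every voter a gain of at least $\gamma$.

### 4.2 A Capped Bonus

In Example 1, the coverage steps serve only voters of weight zero. We discourage such weights by paying a bonus on the first part of each voter's weight. Set
$$\eta=\tfrac25,\qquad \theta=\tfrac3{10},$$
and solve the linear program
$$
\begin{aligned}
\text{maximize}\quad &V\\
\text{subject to}\quad &V\le\textstyle\sum_i(w_i+\eta z_i),\\
&w(N_c)\le1 &&(c\in C),\\
&0\le z_i\le w_i,\quad z_i\le\theta V/n &&(i\in N).
\end{aligned}\tag{1}
$$
It is feasible and bounded, and its optimum satisfies $V\ge1$. Fix an optimal solution. Call voter $i$ *light* if $w_i<\theta V/n$, and let $\Lambda$ be the set of light voters.

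**Lemma 2.** *For every $U\subseteq N$, some tight candidate $c$ satisfies*
$$|N_c\cap U|\ \ge\ \frac{|U|+\eta|U\cap\Lambda|}{V}.\tag{2}$$
*In particular, the weights are admissible.*

**Theorem 1.** *With the weights from (1), every prefix of the ranking satisfies JR and is $5/6$-efficient. This holds for every optimal solution and every resolution of ties. The ranking is computable in polynomial time.*

The proof treats the voters in $X$ in two ways. A voter who is not light reduces the numerator in Lemma 1 directly, through her weight. A light voter increases the right-hand side of (2) at every score step before she is covered. Faster score steps postpone the condition $jt_j>s_j$, and so reduce $K$. The following lemma measures this second effect.

**Lemma 3.** *Suppose that admissible weights satisfy (2) for some $V\ge1$, $\eta\ge0$ and $\Lambda\subseteq N$. Put $f=|X|/n$ and $\ell=|X\cap\Lambda|/n$. Let $\theta\in[0,1]$, and let $R:[1,\infty)\to[0,1]$ be continuous with*
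$$(1-R(p))(1-pu)\le(1-u)(1-\theta u)\quad\text{for all }p\ge1,\ 0\le u\le1/p.\tag{3}$$
*Then*
$$\frac KV-\theta f\ \le\ 1-\theta+\int_1^\infty R(p)\,dp-\frac{(1-\theta)\eta}{1+\eta}\,\ell .$$

### 4.3 Balanced Profiles

Call a profile *balanced* if some lottery over the most-approved candidates gives all voters the same probability of approval. For example, a profile is balanced whenever its symmetries act transitively on the voters. Uniform weights are then admissible, and no bonus is needed.

**Proposition 1.** *On a balanced profile, let $w_i=1/\max_c|N_c|$ for every $i$. Every prefix of the resulting ranking satisfies JR and is $(3-4\ln2)$-efficient.*

## 5 A Lower Bound

A fractional committee can spread its weight over many overlapping candidates. An ordinary committee that uses the same candidates may leave many voters uncovered, and JR then forces it to add less popular ones. This effect produces a constant loss.

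**Theorem 2.** *There are a profile and a size $k$ with the following property. For every JR committee $W$ of size $k$, some fractional committee $x$ of size $k$ satisfies $u_i(x)\ge u_i(W)+1/6$ for all $i$.*

The popular candidates in the construction are built from increasing subsets of a Boolean cube. These sets are positively correlated, so any selection of them overlaps at least as much as independent sets would. On the other hand, if $y$ counts the selected sets containing a voter, then $\max\{y,1\}$ is again increasing. A fractional committee can therefore reach the uncovered voters with almost no waste.

## 6 Conclusion

JR at every committee size is compatible with a universal efficiency loss strictly below one approved winner. More precisely,
$$\tfrac16\le\varepsilon^*\le\tfrac56 .$$
The upper bound needs only one linear program, whose role is to make each voter either carry weight or be easy to cover. We have not determined the exact value of $\varepsilon^*$. Our results also do not decide whether PJR at every prefix is compatible with weak Pareto optimality.

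## Appendix A: Proofs

### A.1 Proof of Lemma 1

The sequence $t_j$ is nonincreasing. We show by induction that $s_j>(j-1)t_j$. This holds at $j=0$, and it holds whenever everyone is covered. After a coverage step,
$$s_{j+1}=s_j+t_j>jt_j\ge jt_{j+1}.$$
At a score step with $s_j<1$, an uncovered voter approves a tight candidate, which is necessarily still available. The step therefore covers someone, and $s_{j+1}>s_j\ge jt_j\ge jt_{j+1}$. It follows that $jt_j<s_j+t_j\le1$, which is JR.

For a fractional committee $x$ of size $k$, the quantity $\sum_iw_iu_i(x)$ is at most the sum of the $k$ largest scores. When the $j$th seat is filled, one of the $j$ highest-scoring candidates is available. A score step thus obtains at least the $j$th largest score. A coverage step selecting $c$ falls short of that score by at most $1-w(N_c)$, which is nonnegative. Hence
$$\sum_iw_i\bigl(u_i(x)-u_i(W_k)\bigr)\le\sum_{c\text{ from a coverage step}}\bigl(1-w(N_c)\bigr)\le K-w(X),$$
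where the middle sum runs over the whole ranking. Dividing by $w(N)$ completes the proof. ∎

### A.2 Proof of Lemma 2

Fix $b=\theta V/n$ at its optimal value. Consider the concave function
$$\sum_i\bigl(w_i'+\eta\min\{w_i',b\}\bigr)$$
over nonnegative $w'$ with all scores at most one. Its value at $w$ is at least $V$. If its value at some $w'$ were $V'>V$, then $(w',\min\{w',b\},V')$ would be feasible in (1). Thus $w$ is a maximizer and
$$V=w(N)+\eta\sum_i\min\{w_i,b\}.\tag{4}$$

By linear programming duality, there are multipliers $\lambda_c\ge0$, supported on tight candidates, and numbers $y_i\in[0,\eta]$ such that
$$\sum_{c\in A_i}\lambda_c\ge1+y_i,\qquad\text{with equality if }w_i>0 .$$
Here $y_i=\eta$ if $w_i<b$, and $y_i=0$ if $w_i>b$. Consequently,
$$\sum_c\lambda_c=\sum_c\lambda_cw(N_c)=\sum_iw_i(1+y_i)\le V,$$
while $\sum_c\lambda_c|N_c\cap U|\ge|U|+\eta|U\cap\Lambda|$. Averaging gives (2). Taking $U=\{i\}$ gives admissibility. ∎

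### A.3 Proof of Lemma 3

Let each step last $1/V$ units of time. Let $s(x)$ be the covered fraction at time $x$, interpolated linearly within steps. Once everyone is covered, keep $s=1$ and regard all further time as spent in score steps. Write $\tau(x)$ for the time spent in score steps up to $x$, and $g(x)$ for the increase of $s$ during that time. For $x>0$, put $p(x)=x/s(x)$.

Apply (2) to the voters uncovered at the start of a score step. If there are any, the candidate it provides is still available. At least $(\ell-s)n$ light voters are uncovered at that point. Therefore, throughout a score step,
$$s'\ge1-s\qquad\text{and}\qquad s'\ge1+\eta\ell-(1+\eta)s.\tag{5}$$

The quantity $xs'-s$ is constant within each step. By the rule, it is nonpositive on score steps and positive on coverage steps. So $s'\le1/p$ on score steps, and $p$ decreases on coverage steps. Also, the slope of a coverage step is at least every later slope.

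The first step is a score step of slope at least one. Hence
$$x_1=\max\{x:x\le s(x)\}$$
is positive. We have $p(x_1)=1$, and $p\ge1$ afterwards.

*Step 1: The state at time $x_1$.* Define
$$\Theta(x)=\frac{1+(1+\eta)\tau(x)}{1+\eta\ell}.$$
We claim that $x\le s\Theta$ at all times. This holds at zero. On score steps, (5) and $s'\ge0$ give
$$(s\Theta)'\ge\frac{s'+(1+\eta)s}{1+\eta\ell}\ge1 .$$
On coverage steps, $\Theta$ is constant and $x/s$ decreases. This proves the claim. At $x_1$ it gives $\Theta\ge1$, that is,
$$\tau(x_1)\ge\frac{\eta\ell}{1+\eta}.\tag{6}$$

Every coverage step that starts before $x_1$ has slope at least one. Otherwise $x>s$ at its start and all later slopes are below one, so $x>s$ forever after, contrary to the definition of $x_1$. Comparing the time spent in coverage steps with the coverage they gain, we get $x_1-\tau(x_1)\le s(x_1)-g(x_1)$. Since $x_1=s(x_1)$,
$$g(x_1)\le\tau(x_1).\tag{7}$$

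*Step 2: A potential after time $x_1$.* For $x\ge x_1$, let
$$\Phi=p-\tau+\theta g-\int_1^pR(r)\,dr .$$
On coverage steps, $\Phi$ is nonincreasing because $p$ decreases and $R\le1$. On a score step of slope $v$,
$$\Phi'=\frac{(1-R(p))(1-pv)}{s}-1+\theta v .$$
This expression is affine in $v$, and $1-s\le v\le1/p$. At $v=1-s$ it is nonpositive by (3). At $v=1/p$ it equals $\theta/p-1\le0$. Thus $\Phi$ is nonincreasing, and (7) gives
$$\Phi(x)\le\Phi(x_1)\le1-(1-\theta)\tau(x_1).$$

For large $x$ we have $s=1$, $p-\tau=K/V$ and $g=1-f$. Substituting these values and using (6) proves the lemma. ∎

### A.4 Proof of Theorem 1

We apply Lemma 3 with $R(p)=\max\{1+\theta-p,0\}^2/\theta$, which takes values in $[0,\theta]$. Put $a=1+\theta-p$. Condition (3) is equivalent to
$$u(a-\theta u)\le R(p)(1-pu).$$
This is immediate if $a\le\theta u$. Otherwise $a>0$ and $u<a/\theta$. Since $\theta-ap=(p-1)(p-\theta)\ge0$, we also have $a-\theta u\le a(1-pu)$. Multiplying the two bounds proves (3).

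The integral of $R$ is $\theta^2/3$. With $\theta=0.3$ and $\eta=0.4$, Lemma 3 gives
$$K/V-\theta f\le0.73-0.2\,\ell .$$

Let $\omega=w(X\cap\Lambda)/V$. Each voter in $X\setminus\Lambda$ has weight at least $\theta V/n$, so $w(X)/V\ge\theta(f-\ell)+\omega$. Hence
$$\frac{K-w(X)}V\le0.73+0.1\,\ell-\omega .$$
On the other hand, (4) gives
$$\frac{w(N)}V\ge1-\eta\bigl(\theta(1-\ell)+\omega\bigr)=0.88+0.12\,\ell-0.4\,\omega .$$
Five sixths of the last expression is $11/15+0.1\,\ell-\omega/3$, and $11/15>0.73$. Thus $K-w(X)\le\frac56w(N)$, and Lemma 1 applies.

The algorithm solves (1) once and then makes $|C|$ greedy selections, so it runs in polynomial time. ∎

### A.5 Proof of Proposition 1

Let $V=n/\max_c|N_c|$. The tight candidates are the most-approved ones, and the balancing lottery covers each voter with probability $1/V$. So (2) holds with $\eta=0$.

Take $\theta=1$ and $R(p)=\max\{2/p-1,0\}^2$. For $p\le2$, condition (3) reads
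$$4(p-1)(1-pu)\le p^2(1-u)^2 .$$
This is the arithmetic–geometric mean inequality, because $(p-1)+(1-pu)=p(1-u)$. For $p\ge2$, it follows from $1-pu\le1-2u\le(1-u)^2$.

Since $w(N)=V$ and $w(X)=fV$, Lemma 3 gives
$$\frac{K-w(X)}{w(N)}\le\int_1^2(2/p-1)^2\,dp=3-4\ln2 .$$
Lemma 1 completes the proof. ∎

### A.6 Proof of Theorem 2

Let $\mu$ be the uniform measure on $\{0,1\}^M$. A set is *increasing* if it is closed under changing zeros to ones. Harris's inequality implies that, for increasing sets $B_1,\dots,B_m$, the points outside all of them have measure at least $\prod_j(1-\mu(B_j))$.

**Lemma 4.** *Fix $\delta>0$, and let $M$ be sufficiently large in terms of $\delta$. For every increasing $\varphi:\{0,1\}^M\to[0,1]$ of mean at most $\alpha$, there is a random increasing set $B$, always of measure at most $\alpha$, such that*
$$\int\bigl|\Pr[i\in B]-\varphi(i)\bigr|\,d\mu(i)\le3\delta .$$

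*Proof.* The function $\varphi$ is a mixture of the indicators of its level sets, which are nested and increasing. A finite distribution of mean at most $\alpha$ is a mixture of distributions on at most two points, each of mean at most $\alpha$. It therefore suffices to treat $\varphi=\mathbf 1_A+p\mathbf 1_D$, where $A$ and $D$ are disjoint and both $A$ and $A\cup D$ are increasing.

If $\mu(D)\le\delta$ or $p\le2\delta$, take $B=A$. Otherwise, use disjoint groups of coordinates to obtain independent increasing sets $B_1,\dots,B_T$ with a common measure $p'\in[p-2\delta,p-\delta]$. The group size depends only on $\delta$, so $T$ can be made arbitrarily large.

The functions $\mathbf 1_{B_j}-p'$ are orthogonal and have norm at most one. Bessel's inequality gives
$$\sum_j\bigl(\mu(D\cap B_j)-p'\mu(D)\bigr)^2\le1 .$$
All but $\delta^{-4}$ indices therefore satisfy $\mu(D\cap B_j)\le p'\mu(D)+\delta^2\le p\mu(D)$. Choose one of these indices uniformly, and let $B=A\cup(D\cap B_j)$. This set is increasing and has measure at most $\alpha$. For large $T$, orthogonality shows that the average of the retained indicators is within $\delta$ of $p'$ in $L^2$. The total error is at most $3\delta$. ∎

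*The profile.* Take a multiple $L$ of 50 and $G$ districts. Each district has one voter for every point of $\{0,1\}^M$, and each voter has mass $2^{-M}$. Let $k=1.34\,LG$, so that the quota $n/k$ has mass $q=1/(1.34L)$. Include $k$ copies of every candidate of the following two kinds.

- A *small* candidate is approved by a set of $\lceil n/k\rceil$ voters in one district.
- A *large* candidate is approved by its *base*, an increasing set of mass at most $1/L$ in one district, and by *extra* voters outside that district, of total mass at most $0.062\,q$.

We take $L$ and $G$ large, and $M$ large in terms of $L$. All $o(1)$ terms refer to this limit and are uniform over committees. A bar denotes an average over all voters.

*Step 1: The structure of a JR committee.* Let $W$ be a JR committee of size $k$, with $m_g$ large candidates based in district $g$. Put
$$\tau=\frac{\sum_gm_g}{LG},\qquad\kappa=\frac{\max_gm_g}{LG}.$$
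Let $y_i$ count the selected bases containing voter $i$, and let $z_i=u_i(W)-y_i$. Let $a_g$ be the mass of $\{y=0\}$ in district $g$, and let $a$ be the average of the $a_g$. Counting approvals gives
$$\bar z\le\frac{0.062\,\tau+1.34-\tau}{1.34}+o(1)=1-0.7\tau+o(1).$$

Define $z_i^\circ=z_i-1$ if $y_i=0<z_i$, and $z_i^\circ=z_i$ otherwise. By JR, the uncovered voters of each district have mass below $q$. Hence
$$0\le\overline{z^\circ}\le1-0.7\tau-a+o(1).\tag{8}$$

Harris's inequality gives $a_g\ge(1-1/L)^{m_g}$. Apply Jensen's inequality to all districts but one with the largest $m_g$. This gives $a\ge e^{\kappa-\tau}-o(1)$.

The concave function $1-0.7\tau-e^{-\tau}$ vanishes at zero and is negative at $0.765$. Thus (8) forces $\tau\le0.765$, and then $e^{\kappa-\tau}\ge e^{-\tau}+0.46\kappa$. The maximum of the same function is $0.3+0.7\ln0.7<0.0504$. We conclude that
$$\overline{z^\circ}\le0.0504-0.46\kappa,\qquad\kappa<0.1096.\tag{9}$$

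*Step 2: The bases of the fractional committee.* Put $\sigma=1.34-\tau-a$. By (8), $\sigma\ge0.34-0.3\tau-o(1)>0.1$. Define
$$h_i=\max\{y_i,1\}+\sigma,\qquad K_g=m_g+L(a_g+\sigma).$$
Then $\sum_gK_g=k$. On district $g$, the function $h/K_g$ is increasing, takes values in $[0,1]$, and has mean at most $1/L$.

Spread total weight $K_g$ over bases in district $g$ according to Lemma 4, with $\delta=L^{-2}$. The resulting utilities $b_i$ satisfy $\overline{|b-h|}=o(1)$.

Let $d_i=\max\{u_i(W)+1/6-b_i,\,0\}$ be the remaining shortfall. Since $u_i(W)\le\max\{y_i,1\}+z_i^\circ$,
$$d_i\le z_i^\circ+\max\{1/6-\sigma,0\}+|b_i-h_i| .$$
Using (8), (9) and $\tau\le0.765$, we obtain
$$\bar d\le\max\{0.0504,\ 1+0.3\tau+1/6-1.34\}+o(1)\le0.0562 .$$

*Step 3: The extra voters.* By (9), $k-K_g\ge1.23\,LG$ for every $g$. For a voter $i$ in district $g$, put $\beta_i=d_i/(k-K_g)$.

We first check that $\beta_i\le1$. If district $g$ contains $r$ selected small candidates, then the integral of $z^\circ$ over it is at least $rq-1$. By (9), $r\le0.07\,LG$. Therefore $d_i\le u_i(W)+1\le0.835\,LG+1<k-K_g$.

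Next,
$$2^{-M}\sum_i\beta_i\le\frac{0.0562}{1.23\,L}<\frac{0.062}{1.34\,L}=0.062\,q .$$
Any vector in $[0,1]^N$ is the marginal vector of a random set whose size is at most the ceiling of its coordinate sum. For large $M$, we can therefore attach to each base a random permitted set of extra voters that contains each voter $i$ outside the base's district with probability $\beta_i$.

The bases outside voter $i$'s district $g$ have total weight $k-K_g$, so she receives additional utility $d_i$. The total weight is $k$, and each candidate has $k$ copies, so the result is a fractional committee of size $k$. It gives every voter utility $b_i+d_i\ge u_i(W)+1/6$. ∎
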